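\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The heat content of a polygon by counting crossings]{On the heat content of a polygon: a proof by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat content, polygon, covariogram}
\subjclass[2020]{Primary: 35K05; Secondary: 52A22}

\begin{abstract}
A planar polygon starts at temperature $1$ and its surroundings at temperature $0$.
Van den Berg and Gittins found its heat content as $t\downarrow0$, up to an exponentially small remainder.
We give a short proof of their formula, including the terms due to corners with a common vertex, by counting the signed crossings of a line segment with the edges.
The remainder is $O(e^{-\delta^2/(4t)})$, where $\delta$ is the least distance from a vertex to an edge not containing it.
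This implies the remainder originally stated unless the polygon has a narrow exterior gap, and we show that the original remainder can then be false.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

A hot body in a cold medium of the same material loses heat at a rate which, for small time, is governed by the geometry of its boundary.
The leading term of the loss is proportional to the perimeter, see \cite{P,MPPP}.
For polygons, van den Berg and Gittins \cite{vdBG} determined all further terms.
Their formula has since been extended to polygons with some Dirichlet edges \cite{vdBGG} or some reflecting edges \cite{FG}, and has been applied to inverse problems \cite{EGW}.
The purpose of this paper is to give it an elementary proof.

Throughout, $D\subset\R^2$ is a non-empty, bounded, open set with area $|D|$ and perimeter $\mathcal P(D)$. Its \emph{heat content} is
\begin{equation*}
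H_D(t)=\int_D dx\int_D dy\,p(y-x;t),\qquad p(z;t)=(4\pi t)^{-1}e^{-|z|^2/(4t)}.
\end{equation*}
We assume that $\partial D$ is a finite union of closed segments, the \emph{edges}, any two of which are disjoint or meet only in a common endpoint. We also assume that $D$ lies on exactly one side of each edge.
This only excludes slits, which affect none of $|D|$, $\mathcal P(D)$, $H_D$, and which are discarded in \cite{vdBG} too.
Connectedness is not needed.

Near a \emph{vertex}, that is an endpoint of an edge, $D$ is a union of one or more open sectors.
Extending all these sectors gives infinite open wedges $W_1,\dots,W_n$, with vertices $V_j$ and angles $\gamma_j\in(0,2\pi)$.
The $V_j$ may be repeated. The angle $\pi$ is allowed, and it occurs when a corner touches a straight part of $\partial D$.
If $j\ne\ell$ and $V_j=V_\ell$, then $\alpha_{j\ell}$ is the smaller of the two angles separating $W_j$ from $W_\ell$. Put
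\begin{gather}
g(\beta)=\frac1\pi+\Big(1-\frac\beta\pi\Big)\cot\beta\quad(0<\beta<2\pi,\ \beta\neq\pi),\qquad g(\pi)=0,\notag\\
k(\alpha,\theta,\sigma)=\tfrac12\big(g(\alpha)+g(\alpha+\theta+\sigma)-g(\alpha+\theta)-g(\alpha+\sigma)\big).\label{e1}
\end{gather}
The function $g$ is continuous, and $g(2\pi-\beta)=g(\beta)$.
The constants $1/\pi$ cancel in \eqref{e1}, so $k$ is the function of that name in \cite{vdBG}, limiting values included. Finally, let
\begin{equation*}
\delta=\min\{\operatorname{dist}(V,e):\ V\text{ a vertex},\ e\text{ an edge},\ V\notin e\}>0.
\end{equation*}

\begin{theorem}\label{T1}
For $D$ as above,
\begin{equation}\label{e2}
H_D(t)=|D|-\mathcal P(D)\frac{t^{1/2}}{\sqrt\pi}+At+E(t),
\end{equation}
where, with the second sum taken over ordered pairs,
\begin{equation*}
A=\sum_{j=1}^n g(\gamma_j)+\sum_{j\ne\ell,\ V_j=V_\ell}k(\alpha_{j\ell},\gamma_j,\gamma_\ell),
\end{equation*}
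and $E(t)=O(e^{-\delta^2/(4t)})$ as $t\downarrow0$.
\end{theorem}

The expansion \eqref{e2} is that of \cite[Theorem 1]{vdBG}, but the remainder is stated differently there.
Let $\gamma$ be an angle $\gamma_j$ for which $|\sin\gamma_j|$ is least, let $B_j(r)=\{x\in W_j:|x-V_j|<r\}$, and let
\begin{equation*}
R=\tfrac12\sup\{r:\ B_1(r),\dots,B_n(r)\text{ are pairwise disjoint subsets of }D\}.
\end{equation*}
The assertion in \cite{vdBG} is that
\begin{equation}\label{e3}
E(t)=O(e^{-R^2(\sin\gamma)^2/(32t)}),\quad t\downarrow0.
\end{equation}
This cannot be proved for all polygons, because it is false for some: $R$ does not detect parts of $D$ which nearly touch across the exterior.
Call a segment from a vertex to another point of $\partial D$ a \emph{gap} if, apart from its endpoints, it lies outside $\overline D$.
Put $a=R|\sin\gamma|/\sqrt8$, so that \eqref{e3} reads $E(t)=O(e^{-a^2/(4t)})$.

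\begin{theorem}\label{T2}
\textup{(i)} Either $\delta\ge2R$, or $\delta$ is the length of a gap. Hence \eqref{e3} holds if no gap is shorter than $a$, and $E(t)=O(e^{-R^2/t})$ if $D$ is convex.

\textup{(ii)} Suppose that $V_1,\dots,V_n$ are distinct and that some gap is shorter than $2R|\sin\gamma|$. Then $E(t)>0$ for small $t$, and
\begin{equation*}
\lim_{t\downarrow0}t\log E(t)=-\delta^2/4.
\end{equation*}
Hence \eqref{e3} is false if, moreover, some gap is shorter than $a$.
\end{theorem}

So for polygons with distinct vertices, Theorem \ref{T1} gives \eqref{e3} in every case in which \eqref{e3} is true.
It also gives \eqref{e3} for every polygon, with or without repeated vertices, to which the argument of \cite{vdBG} applies.
Indeed, the proof of Lemma 6 there requires all points of $D$ within $\frac R2|\sin\gamma|$ of the sectors at a vertex to lie in the wedges at that vertex.
This rules out gaps shorter than $\frac R2|\sin\gamma|$, and so gaps shorter than $a$.

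The proof in \cite{vdBG} divides $D$ into sectors, rectangles, cusps and an interior region, and evaluates a model integral for each.
We do not divide $D$. Instead we write $\mathds 1_D(x)-\mathds 1_D(y)$ as the signed number of edges crossed by the segment $[x,y]$, and square it.
The diagonal terms are areas of parallelograms, and they give the perimeter.
For segments shorter than $\delta$, the other terms are signed areas of triangles, and they give $g$ and $k$ together.

Several ingredients have precedents.
The expression of the heat content through the covariogram $|D\cap(D+z)|$ is used in \cite{AV}.
Lemma \ref{L2} below is a classical formula of integral geometry, which Santal\'o \cite[Chapter 6]{S} applies to short segments in a convex polygon; for convex $D$, \eqref{e2} is essentially a Gaussian average of his result.
Signed counting along a line is also familiar in that subject, see \cite{A,V}.
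The function $g$ is known to occur for general isotropic kernels \cite{ESW}, and the length $\delta/2$ serves as a sector radius in \cite{vdBGG}.
The direction-averaged covariogram of a polygon was studied by Ciccariello \cite{C} and by O'Hara \cite{O}, whose work is the closest to ours.
For simple polygons, Section 2.2 and Corollary 3.5 of \cite{O} show that this function is quadratic near $0$, which would also lead to \eqref{e2}.
That route applies the divergence theorem twice, passes through a distributional identity, and then evaluates double integrals over pairs of edges.
Squaring the crossing number replaces these steps, and it covers repeated vertices as well.

Sections \ref{S2} to \ref{S4} contain the whole proof of Theorem \ref{T1}, and rely on none of the works cited.
Section \ref{S5} is needed only for the comparison with \eqref{e3}. It contains the proof of Theorem \ref{T2} and an explicit counterexample.

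\section{Notation and a lemma on short segments.}\label{S2}

For $z\in\R^2$ let
\begin{equation*}
F(z)=\int_{\R^2}dx\,\big(\mathds 1_D(x)-\mathds 1_D(x+z)\big)^2=2|D|-2|D\cap(D-z)|.
\end{equation*}
Since $p(\cdot\,;t)$ has integral $1$,
\begin{equation}\label{e4}
H_D(t)=|D|-\frac12\int_{\R^2}dz\,F(z)p(z;t).
\end{equation}
Fix $z\neq0$. For almost every $x$, the segment $[x,x+z]$ contains no vertex and has no endpoint on $\partial D$. It then crosses transversally each edge that it meets.
Let $\chi_e(x)$ be $1$ if the segment leaves $D$ through the edge $e$, $-1$ if it enters $D$ through $e$, and $0$ if it misses $e$.
Then $\mathds 1_D(x)-\mathds 1_D(x+z)=\sum_e\chi_e(x)$, and so
\begin{equation}\label{e5}
F(z)=\sum_{e,e'}\int_{\R^2}dx\,\chi_e(x)\chi_{e'}(x).
\end{equation}
We write $e\sim e'$ if $e$ and $e'$ are distinct edges with a common vertex. The \emph{rays} of such a pair are the two half-lines from that vertex which contain $e$ and $e'$.

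\begin{lemma}\label{L1}
A segment of length less than $\delta$ does not meet two disjoint edges. If it meets both rays of a pair $e\sim e'$, then it meets both $e$ and $e'$.
\end{lemma}

\begin{proof}
The distance between two disjoint segments in the plane is attained at an endpoint of one of them. So disjoint edges are at least $\delta$ apart.

Now let $e=[0,U]$ and $e'=[0,U']$. Suppose that the segment contains $\lambda U$ and $\mu U'$, where without loss of generality $0\le\mu\le\lambda$.
If $\lambda>1$, then $|U-(\mu/\lambda)U'|<\delta/\lambda<\delta$.
This is impossible, since $(\mu/\lambda)U'\in e'$ and $U\notin e'$. Hence $\mu\le\lambda\le1$.
\end{proof}

\section{The contribution from segments near a vertex.}\label{S3}

\begin{lemma}\label{L2}
Let two half-lines from a point make an angle $\beta\in(0,2\pi)$, and let $T(z)$ be the area of the set of $x$ for which $[x,x+z]$ meets both.
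Then $T(z)\le C_\beta|z|^2$, and the mean of $T$ over the circle $|z|=\rho$ is $g(\beta)\rho^2/4$.
\end{lemma}

\begin{proof}
If $\beta=\pi$, then $T=0$. Since $g(2\pi-\beta)=g(\beta)$, we may therefore assume that $\beta<\pi$.
Let the half-lines start at $0$ and have unit directions $u$ and $v$.
We have $T(-z)=T(z)$, and $T(z)=0$ unless $\pm z=ru-sv$ for some $r,s>0$.

Let $z=ru-sv$, and write $x=\mu sv-\lambda ru$. Then
\begin{equation*}
x+\lambda z=(\mu-\lambda)sv,\qquad x+\mu z=(\mu-\lambda)ru.
\end{equation*}
So $[x,x+z]$ meets both half-lines if and only if $0\le\lambda\le\mu\le1$. These $x$ form a triangle of area $\frac12rs\sin\beta$.
If $\psi\in(0,\pi-\beta)$ is the angle between $z$ and $u$, then by the sine rule
\begin{equation*}
T(z)=\frac12rs\sin\beta=\frac{\sin\psi\,\sin(\psi+\beta)}{2\sin\beta}\,|z|^2.
\end{equation*}
This gives the bound. As $2\sin\psi\,\sin(\psi+\beta)=\cos\beta-\cos(2\psi+\beta)$, the mean equals
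\begin{equation*}
\frac{\rho^2}{\pi}\int_0^{\pi-\beta}d\psi\,\frac{\cos\beta-\cos(2\psi+\beta)}{4\sin\beta}
=\frac{\rho^2}{4\pi}\big((\pi-\beta)\cot\beta+1\big).\qedhere
\end{equation*}
\end{proof}

For $e\sim e'$, let $\beta_{ee'}$ be either angle between the rays, and let $T_{ee'}$ be the corresponding function $T$.
Seen from the common vertex, $D$ lies on the clockwise or on the anticlockwise side of each of the two edges.
Put $\kappa_{ee'}=1$ if it is the same side for both, and $\kappa_{ee'}=-1$ otherwise.
A segment which misses the vertex turns about it in one sense only. Hence
\begin{equation}\label{e6}
\chi_e(x)\chi_{e'}(x)=\kappa_{ee'}\quad\text{whenever $[x,x+z]$ crosses both $e$ and $e'$.}
\end{equation}

\begin{lemma}\label{L3}
Summing over ordered pairs, we have $-\frac12\sum_{e\sim e'}\kappa_{ee'}\,g(\beta_{ee'})=A$.
\end{lemma}

\begin{proof}
At the common vertex, $e$ bounds exactly one wedge $W_j$, and $e'$ bounds exactly one wedge $W_\ell$. We group the terms according to $(j,\ell)$.
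For $j=\ell$ there are two terms, both with $\kappa_{ee'}=-1$, and together they give $g(\gamma_j)$.

For $j\ne\ell$, put $\alpha=\alpha_{j\ell}$. After a rotation and possibly a reflection, $W_j$ and $W_\ell$ occupy the polar angles $(0,\gamma_j)$ and $(\gamma_j+\alpha,\gamma_j+\alpha+\gamma_\ell)$.
There are four terms. Those with angles $\alpha$ and $\alpha+\gamma_j+\gamma_\ell$ have $\kappa_{ee'}=-1$, and those with angles $\alpha+\gamma_j$ and $\alpha+\gamma_\ell$ have $\kappa_{ee'}=1$.
By \eqref{e1} they give $k(\alpha,\gamma_j,\gamma_\ell)$.
\end{proof}

\section{The heat content of the polygon.}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $L_e$ be the length of the edge $e$, and let $\nu_e$ be a unit normal to it.
The $x$ for which $[x,x+z]$ meets $e$ form a parallelogram of area $L_e|z\cdot\nu_e|$, and this is the diagonal term of \eqref{e5}.
So by Lemma \ref{L1} and \eqref{e6}, $F$ agrees for $|z|<\delta$ with
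\begin{equation*}
F_0(z)=\sum_eL_e|z\cdot\nu_e|+\sum_{e\sim e'}\kappa_{ee'}T_{ee'}(z).
\end{equation*}
By Lemmas \ref{L2} and \ref{L3}, the mean of $F_0$ over the circle $|z|=\rho$ is $\frac2\pi\mathcal P(D)\rho-\frac12A\rho^2$, for every $\rho>0$.
Since $\int dz\,|z|\,p(z;t)=(\pi t)^{1/2}$ and $\int dz\,|z|^2p(z;t)=4t$, it follows that
\begin{equation*}
\frac12\int_{\R^2}dz\,F_0(z)p(z;t)=\mathcal P(D)\frac{t^{1/2}}{\sqrt\pi}-At.
\end{equation*}
Together with \eqref{e4}, this gives \eqref{e2} with
\begin{equation}\label{e7}
E(t)=\frac12\int_{\R^2}dz\,\big(F_0(z)-F(z)\big)p(z;t).
\end{equation}
The integrand vanishes for $|z|<\delta$. By Lemma \ref{L2} and $0\le F\le2|D|$, there is a constant $C$ depending only on $D$ such that $\frac12|F_0(z)-F(z)|\le C|z|^2$ for $|z|\ge\delta$. Hence, for all $t>0$,
\begin{equation}\label{e8}
|E(t)|\le C\int_{|z|\ge\delta}dz\,|z|^2p(z;t)=C(\delta^2+4t)e^{-\delta^2/(4t)}.
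\end{equation}
\end{proof}

\section{The exponent in the remainder.}\label{S5}

The open sectors $B_j(2R)$ are pairwise disjoint subsets of $D$.
In particular every edge has length at least $4R$, since otherwise the sectors at its two ends would overlap near its midpoint.

\subsection{Proof of Theorem \ref{T2}(i).}
Suppose that $\delta<2R$. Choose a vertex $V$, and a point $y$ on an edge not containing $V$, such that $|y-V|=\delta$.
The open disc of radius $\delta$ about $V$ meets only the edges which end at $V$, and these are longer than $\delta$.
So in this disc $D$ coincides with the union of the wedges at $V$.

The point $y$ lies in none of these wedges, because $B_j(2R)\subset D$.
Nor does it lie on one of their sides, for it would then be an interior point of an edge ending at $V$, and such a point lies on no other edge.
Thus $[V,y]$ is a gap. The remaining assertions follow from Theorem \ref{T1}, since $a<2R$ and a convex set has no gaps.\qed

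\subsection{Proof of Theorem \ref{T2}(ii).}
Put $b=2R|\sin\gamma|$. Every gap has length at least $\delta$, so $\delta<b\le2R$.
Let $N(x,z)$ be the number of edges crossed by $[x,x+z]$. Let $M(x,z)$ be the number of $j$ for which this segment meets both sides of $W_j$.
As the vertices are distinct, $F_0(z)=\int dx\,(N-2M)$. Also $F(z)$ is the area of the set of $x$ for which $N$ is odd. Hence
\begin{equation}\label{e9}
\tfrac12\big(F_0(z)-F(z)\big)=\int_{\R^2}dx\,\big(\lfloor N/2\rfloor-M\big).
\end{equation}

Let $|z|<b$. If the segment meets both sides of $W_j$, then it does so at two points whose distance from $V_j$ is at most $|z|/|\sin\gamma_j|<2R$.
Since edges have length at least $4R$, these points lie on the edges at $V_j$, and no point arises in this way from two values of $j$.
This accounts for $2M$ distinct crossings, so the integrand in \eqref{e9} is non-negative.

Let $[V_i,y]$ be the gap of length $\delta$ found above, so that $y\notin\overline{W_i}$, and fix $c\in(\delta,b)$.
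Take $x\in D$ close to $V_i$ and $x+z\in D$ close to $y$.
Then $|z|<c$, and the segment runs from $W_i$ to the exterior of $W_i$ while staying within distance $c<2R$ of $V_i$.
It crosses exactly one side of $W_i$, and this crossing is not among the $2M$ just counted.
So $N>2M$, and $N$ is even because both endpoints lie in $D$.
Therefore $\lfloor N/2\rfloor-M\ge1$ on a set of pairs $(x,z)$ with $|z|<c$ which has measure $m>0$.
Estimating the part $|z|\ge b$ of \eqref{e7} as in \eqref{e8}, we obtain
\begin{equation*}
E(t)\ge\frac{m}{4\pi t}e^{-c^2/(4t)}-C(b^2+4t)e^{-b^2/(4t)}.
\end{equation*}
So $E(t)>0$ for small $t$, and $\liminf_{t\downarrow0}t\log E(t)\ge-c^2/4$.
Letting $c\downarrow\delta$ and using \eqref{e8} gives the limit. If some gap is shorter than $a$, then $\delta<a$ and \eqref{e3} fails.\qed

\subsection{A counterexample to \eqref{e3}.}
For $0<\epsilon\le\frac1{100}$, let
\begin{equation*}
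D=(0,3)^2\setminus\big([0,1+\epsilon]^2\cup[1,2]^2\big).
\end{equation*}
This is a simple decagon with $|\sin\gamma|=1$, and its shortest edges have length $1-\epsilon$.
The vertices $(1+\epsilon,1)$ and $(1,1+\epsilon)$ are joined by a gap of length $\delta=\sqrt2\,\epsilon$, and their wedges are disjoint quadrants.
Any other two vertices are at least $1-\epsilon$ apart, and the sectors of radius $(1-\epsilon)/2$ lie in $D$. So $R=(1-\epsilon)/4$.

For $\epsilon=\frac1{100}$, Theorem \ref{T2}(ii) gives $t\log E(t)\to-\frac1{20000}$, whereas \eqref{e3} would give $E(t)=O(e^{-1/(600t)})$.
Letting $\epsilon\downarrow0$, and rescaling so that $R=1$, shows that no positive exponent depending only on $R$ and $\gamma$ is valid for all polygons.

\subsection{Repeated vertices with a narrow gap.}
In the one case not decided by Theorem \ref{T2} we have no geometric criterion for \eqref{e3}, but there is an analytic one.
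Let $q(s)$ be the mean of $\frac12(F_0-F)$ over the circle $|z|^2=s$, and put $\lambda=1/(4t)$.
Then $q$ is continuous, $|q(s)|\le Cs$, and \eqref{e7} reads $E(t)=\lambda\int_0^\infty ds\,q(s)e^{-\lambda s}$.
If $q$ vanishes on $[0,a^2]$, then \eqref{e3} follows as in \eqref{e8}.

Conversely, suppose that \eqref{e3} holds. Then the entire function $\lambda\mapsto\int_0^{a^2}ds\,q(s)e^{\lambda(a^2-s)}$, which is of exponential type, is bounded for $\lambda>0$ as well as for $\operatorname{Re}\lambda\le0$.
By the Phragm\'en--Lindel\"of principle in the two right-hand quadrants it is bounded, and hence constant.
It tends to $0$ as $\lambda\to-\infty$, so it is zero, and $q$ vanishes on $[0,a^2]$.
Thus, for every polygon, \eqref{e3} is true precisely when the part $|z|<a$ of the integral \eqref{e7} vanishes identically.

\end{document}
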